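# The range of validity of the curve semistability conjecture for Higgs bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruzzo and Graña Otero conjectured that a Higgs bundle which is semistable on every curve has vanishing discriminant. We show that the coefficients of such a Higgs field span a nef subsheaf of the cotangent bundle, and that this subsheaf bounds the discriminant. This proves the conjecture in every rank on all surfaces not of general type, on varieties of numerical Kodaira dimension 0 or 1, and on smooth subvarieties of $\mathbb P^m$ of dimension greater than $m/2$. In the other direction, we disprove the conjecture in rank three, the last open rank. We also show that it fails on every product of two curves of genus at least two, and for a system of Hodge bundles on a simply connected surface.

## 1. Introduction

Let $X$ be a smooth complex projective variety of dimension $n\ge2$, and let $\mathcal E=(E,\phi)$ be a Higgs bundle of rank $r$. For a morphism $g\colon B\to X$ from a smooth connected projective curve, $g^*\mathcal E$ carries the Higgs field obtained by composing with $g^*\Omega_X^1\to K_B$. One calls $\mathcal E$ *curve semistable* if every $g^*\mathcal E$ is semistable. Put
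$$\Delta(E)=c_2(E)-\tfrac{r-1}{2r}c_1(E)^2\in H^4(X,\mathbb Q).$$
A semistable Higgs bundle with $\Delta(E)=0$ is curve semistable [BHR]. The converse is the following statement.

**Conjecture** [BG11]. *A curve semistable Higgs bundle has $\Delta(E)=0$.*

### Previous results

The conjecture holds in rank two, by Bruzzo, Graña Otero and Hernández Ruipérez [BGH]. Huang [Hu] disproved it in rank four, using a nonsplit extension on the symmetric square of a very general plane quintic. Bruzzo and Graña Otero [BG26] then proved it in rank three for nilpotent Higgs fields, and deduced the rank three case on smooth surfaces in $\mathbb P^3$. The general rank three case remained open.

In arbitrary rank, the conjecture was known for rationally connected varieties, varieties with nef tangent bundle, and certain varieties built from these [BL]. It was also known for K3 surfaces [BLL] and simply connected Calabi–Yau manifolds [BC]. Elliptic surfaces are treated in [BP] and [Ca]. Corollary 1(a) below overlaps with that work and does not use it.

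### New results

The *coefficient sheaf* of $\mathcal E$ is
$$G=\operatorname{Im}\big(\operatorname{End}E\to\Omega^1_X,\ \ a\mapsto\operatorname{tr}(a\phi)\big).$$
It is generated locally by the matrix entries of $\phi$. Choose a birational morphism $\sigma\colon X'\to X$, with $X'$ smooth and projective, such that $G'=\sigma^*G/\text{torsion}$ is locally free. Put $N=c_1(G')$.

We call a coherent sheaf *nef* if every quotient bundle of its pullback to any smooth projective curve has nonnegative degree.

**Theorem A.** *If $\mathcal E$ is curve semistable, then $G$ and $N$ are nef, and for every ample class $H$,*
$$0\le\Delta(E)\cdot H^{n-2}\le\frac{r(r+1)(r-1)^2}{8}\,N^2\cdot(\sigma^*H)^{n-2}.$$
*If the right side vanishes, then $\Delta(E)=0$.*

**Corollary 1.** *The conjecture holds in every rank in each of the following cases.*

- *(a) $X$ is a surface not of general type. More precisely, on any surface a curve semistable Higgs bundle satisfies $0\le\Delta(E)\le\frac18r(r+1)(r-1)^2\operatorname{vol}(K_X)$.*
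- *(b) $K_X$ is pseudoeffective of numerical dimension $\kappa_\sigma(K_X)\le1$. By abundance, this includes all threefolds of Kodaira dimension 0 or 1.*
- *(c) $X\subset\mathbb P^m$ with $2n>m$, for example a smooth hypersurface of any degree. In this case every curve semistable Higgs bundle has $\phi=0$.*
- *(d) $X$ is arbitrary and $\phi$ takes values in a rank one subsheaf of $\Omega^1_X$.*

Commuting trace-free $2\times2$ matrices are linearly dependent, so (d) recovers the rank two theorem after the trace is removed.

**Theorem B.**

1. *For $j=1,2$, let $C_j$ be a smooth projective curve with a base point free line bundle $L_j$ of degree $d_j>0$ such that $H^0(K_{C_j}\otimes L_j^{-2})\ne0$. Hyperelliptic curves of genus at least three are examples. Then $C_1\times C_2$ carries a curve semistable Higgs bundle of rank three with $c_1=0$ and $c_2=d_1d_2$.*
2. *The conjecture fails on every product of two curves of genus at least two.*

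Adding trivial summands shows that **the conjecture holds in rank $r$ if and only if $r\le2$.** The bounds in Corollary 1(a) and (b) are also sharp. Indeed, for $2\le k\le n$, the conjecture fails on the product of $k$ curves of genus two and $n-k$ elliptic curves, which has $\kappa=\kappa_\sigma=k$.

**Theorem C.** *There is a simply connected smooth projective surface $X$ carrying a curve semistable system of Hodge bundles*
$$E=F\oplus F^*,\qquad \phi\colon F\to F^*\otimes\Omega^1_X,\qquad\operatorname{rk}F=2,$$
*with $\Delta(E)\neq0$. Moreover, the fundamental group of any smooth projective variety is that of a surface on which the conjecture fails.*

By [BGH] and [BG26], four is the least possible rank for a counterexample that is a system of Hodge bundles.

These examples are numerically flat Higgs bundles in the sense of Biswas, Bruzzo and Gurjar [BBG, Prop. 3.1(ii)], so they are representations of the Higgs fundamental group scheme $\pi_1^H$. Those authors asked whether $\pi_1^H$ commutes with products. They observed that this would force numerically flat Higgs bundles on products of curves to have numerically trivial Chern classes [BBG, §4]. Theorem B therefore answers their question negatively. Theorem C shows that $\pi_1^H(X)$ can be nontrivial when $\pi_1(X)$ is trivial.

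We do not classify the surfaces of general type on which the conjecture holds. Corollary 1(c) and Theorem C show that both behaviours occur among simply connected ones.

## 2. Standard facts

Curve semistability is preserved by pullback. It also descends along proper surjective maps, because curves lift after a finite cover. It implies semistability for every polarization, by restriction to general complete intersection curves.

We use the following results.

**(F1)** On curves, duals, tensor products and finite pullbacks of semistable Higgs bundles are semistable [Si92, Cor. 3.8], [BHR, Lemma 3.3].

**(F2)** An $H$-semistable Higgs bundle satisfies $\Delta(E)\cdot H^{n-2}\ge0$ [Si88], [La]. If equality holds, then $\Delta(E)=0$, by [Si92, Thm. 2] applied to $\operatorname{End}\mathcal E$.

**(F3)** On a smooth projective surface $S$, an invertible subsheaf of $\Omega^1_S$ is not big [Bo].

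**(F4)** If $K_X$ is pseudoeffective, then so is the determinant of every torsion-free quotient of $\Omega^1_X$ [CP].

**(F5)** The numerical dimension $\kappa_\sigma$ does not decrease when a pseudoeffective class is added. For a nef class $D$ it equals $\max\{k:D^k\not\equiv0\}$. The number $\kappa_\sigma(K_X)$ is a birational invariant of smooth projective varieties [Na, V.2.7].

## 3. The coefficient sheaf

The first lemma is an algebraic counterpart of the negativity of kernels of Kodaira–Spencer maps [Zu]. It needs no assumption on Chern classes.

**Lemma 2.** *If $\mathcal E$ is curve semistable, then $G$ is nef.*

*Proof.* Let $T\colon\operatorname{End}E\to G$ be the surjection $a\mapsto\operatorname{tr}(a\phi)$. Locally $\phi=\sum\phi_i\,dx_i$ with $[\phi_i,\phi_j]=0$. Hence
$$T([\phi_i,a])=\sum_j\operatorname{tr}\big(a[\phi_j,\phi_i]\big)\,dx_j=0.$$
Thus $T\circ\operatorname{ad}\phi_i=0$ as a map into $G$. This identity survives pullback by any $g\colon B\to X$, whether or not $g^*G\to g^*\Omega^1_X$ is injective.

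Let $Q$ be a quotient bundle of $g^*G$. The Higgs field of $\operatorname{End}(g^*\mathcal E)$ is locally $\sum\operatorname{ad}(g^*\phi_i)\,d(x_i\circ g)$. So the surjection $\operatorname{End}(g^*E)\to Q$ is a morphism of Higgs bundles onto $(Q,0)$. By (F1), its source is semistable of degree zero. Therefore $\deg Q\ge0$. ∎

It follows that $G'$ is a nef vector bundle, so $N$ is nef. The natural map $G'\to\sigma^*\Omega^1_X\to\Omega^1_{X'}$ is injective, and the Higgs field of $\sigma^*\mathcal E$ comes from a section of $\operatorname{End}(\sigma^*E)\otimes G'$.

The next lemma is the usual estimate for Harder–Narasimhan slopes of a Higgs bundle (compare [Ni]), with $G'$ in place of the canonical bundle of the curve.

**Lemma 3.** *Let $\mathcal E$ be curve semistable and let $g\colon B\to X'$ be a curve. Put $V=g^*\sigma^*E$ and $d=\deg g^*G'$. Then*
$$\mu_{\min}(V)\ge\mu(V)-\tfrac{r-1}2\,d.$$

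*Proof.* Let $0=V_0\subset\dots\subset V_k=V$ be the Harder–Narasimhan filtration of the vector bundle $V$, with slopes $\mu_1>\dots>\mu_k$. For $0<i<k$ we have $\mu(V_i)>\mu(V)$, so $V_i$ is not Higgs invariant. The Higgs field on $B$ factors through $g^*G'\to K_B$. Hence the induced map
$$V_i\to(V/V_i)\otimes g^*G'$$
is nonzero, which gives $\mu_i\le\mu_{i+1}+\mu_{\max}(g^*G')$.

Since $g^*G'$ is nef, $d\ge0$ and every subbundle of $g^*G'$ has degree at most $d$. Thus $\mu_i-\mu_{i+1}\le d$. List the $r$ slopes in increasing order, with multiplicity. The $j$-th is then at most $\mu_k+(j-1)d$, and averaging over $j$ proves the lemma. ∎

**Proof of Theorem A.** Put $D=\frac{r-1}2N$. By Lemma 3, the $\mathbb Q$-twisted bundle
$$W=\sigma^*E\,\big\langle D-\tfrac1r\sigma^*c_1(E)\big\rangle$$
has no quotient of negative degree on any curve. So the tautological class $\xi$ on the bundle $\pi\colon\mathbb P(W)\to X'$ of rank one quotients is nef.

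We have $c_1(W)=rD$ and $c_2(W)=\sigma^*\Delta(E)+\binom r2D^2$. Therefore
$$
\begin{aligned}
0\le\xi^{r+1}\cdot(\pi^*\sigma^*H)^{n-2}
&=\big(c_1(W)^2-c_2(W)\big)\cdot(\sigma^*H)^{n-2}\\
&=\binom{r+1}2D^2\cdot(\sigma^*H)^{n-2}-\Delta(E)\cdot H^{n-2}.
\end{aligned}
$$
This is the upper bound. The lower bound and the last assertion follow from (F2). ∎

**Proof of Corollary 1.** If $G=0$ then $N=0$, so assume $G\neq0$.

(d) Here $G'$ is a line bundle. Let $S\subset X'$ be the intersection of $n-2$ general members of $|k\sigma^*H|$, with $k\gg0$. Then $S$ is smooth and $G'|_S\to\Omega^1_S$ is nonzero. The class $N|_S$ is nef, and it is not big by (F3). So its square is zero, and Theorem A applies.

(a) If $G$ has rank one, then $N^2=0$ as above. If $G$ has rank two, the inclusion $G'\subset\Omega^1_{X'}$ shows that $K_{X'}-N$ is effective. Hence
$$N^2=\operatorname{vol}(N)\le\operatorname{vol}(K_{X'})=\operatorname{vol}(K_X).$$
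This volume is zero unless $X$ is of general type.

(b) Apply (F4) to the quotient of $\Omega^1_{X'}$ by the saturation of $G'$. It shows that $K_{X'}-N$ is pseudoeffective. By (F5), $\kappa_\sigma(N)\le1$, so $N^2\equiv0$.

(c) We show that $\Omega^1_X$ has no nonzero nef subsheaf $G$. The argument uses the tangent map, as in the vanishing theorems of [Sc] and [BO].

Let $J$ be the bundle of first jets of $\mathcal O_X(1)$. It has rank $n+1$, contains $\Omega^1_X(1)$, and is generated by the linear forms. So its bundle of rank one quotients is a subvariety $\mathbb P(J)\subset X\times\mathbb P^m$ of dimension $2n$, whose tautological line bundle is pulled back from $\mathbb P^m$.

Choose a point of $\mathbb P(J)$ at which the pullback of $G(1)$ surjects onto the tautological line bundle. Since $2n>m$, this point lies on a complete irreducible curve contracted by the projection to $\mathbb P^m$. Its normalization has a nonconstant map $g\colon B\to X$, and we obtain a nonzero map $g^*G\to g^*\mathcal O_X(-1)$. This contradicts nefness. ∎

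## 4. Rank three

**Proof of Theorem B(1).** Choose sections $x_0,x_1$ of $L_1$ with no common zero, and sections $y_0,y_1$ of $L_2$ with no common zero. Choose nonzero maps $\theta_j\colon L_j^2\to K_{C_j}$. Pull everything back to $X=C_1\times C_2$.

*The bundle.* Let $E$ be the kernel of
$$L_1\oplus L_2\oplus\mathcal O\oplus\mathcal O\longrightarrow L_1\otimes L_2,\qquad(a,b,c,w)\longmapsto x_0b-y_0a-x_1y_1c.$$
This map is surjective, because $x_1y_1\ne0$ wherever $x_0=y_0=0$. So $E$ is a vector bundle of rank three, with
$$c(E)=\frac{(1+L_1)(1+L_2)}{1+L_1+L_2}=1+L_1\cdot L_2.$$
The coordinate $w$ splits off a trivial summand, so $E=E'\oplus\mathcal O$. The section $e=(x_0,y_0,0,0)$ of $E'$ has finitely many zeros.

*The Higgs field.* Define sections $i_j\in H^0(E\otimes L_j)$ and maps $p_j\colon E\to L_j$ by
$$
\begin{aligned}
i_1&=(0,\ x_1y_1,\ x_0,\ x_1), & p_1&=a+x_1w,\\
i_2&=(-x_1y_1,\ 0,\ y_0,\ y_1), & p_2&=b-y_1w.
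\end{aligned}
$$
Substitution shows that the $i_j$ satisfy the equation of $E$, and that $p_1i_2=p_2i_1=0$. For $\lambda\in\mathbb C^*$ put
$$\phi=\theta_1\,i_1p_1+\lambda\,\theta_2\,i_2p_2\colon\ E\to E\otimes\Omega^1_X.$$
Each summand takes values in a line subbundle of $\Omega^1_X$, and the two summands have product zero in either order. Hence $\phi\wedge\phi=0$. Regarding the coordinate $c$ as a map $E\to\mathcal O$, we find
$$c(\phi(e))=\alpha+\lambda\beta,\qquad\alpha=x_0^2\theta_1,\quad\beta=y_0^2\theta_2.$$
Here $\alpha$ and $\beta$ are nonzero holomorphic one-forms on $C_1$ and $C_2$.

*Choice of $\lambda$.* Choose $\lambda\neq0$ outside the countable set of numbers $-A/A'$, where $A$ is a period of $\alpha$ and $A'$ is a nonzero period of $\beta$. We claim that
$$g^*(\alpha+\lambda\beta)\ne0\quad\text{for every nonconstant }g\colon B\to X.\tag{1}$$
At least one of $g^*\alpha$ and $g^*\beta$ is nonzero. If (1) failed, both would be nonzero. Integrating over a cycle on which $g^*\beta$ has nonzero period would then contradict the choice of $\lambda$. (A one-form with no algebraic leaves also appears in one step of [Hu].)

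*Semistability.* Constant maps give trivial Higgs bundles, so let $g$ be nonconstant. Let $V_1\subset g^*E'$ be the line subbundle generically spanned by $g^*e$. Its degree $m$ is nonnegative. Put $V_2=V_1\oplus\mathcal O$. The filtration
$$0\subset V_1\subset V_2\subset g^*E$$
has line bundle quotients of degrees $m$, $0$ and $-m$. The map $c$ vanishes on $V_2$.

Let $W\subset g^*E$ be a subbundle. Its degree is at most the sum of the degrees of those quotients for which the induced graded piece of $W$ is nonzero. If $\deg W>0$, the first piece must be nonzero and the third must be zero. That is, $V_1\subset W\subset V_2$.

If such a $W$ were Higgs invariant, we would have $g^*\big(c(\phi(e))\big)=0$, contradicting (1). So $g^*\mathcal E$ is semistable. ∎

The eigenvalues of $\phi$ are $0$, $x_1^2\theta_1$ and $-\lambda y_1^2\theta_2$. Thus $\phi$ is not nilpotent, in agreement with [BG26].

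**Proof of Theorem B(2).** A curve $C$ of genus at least two has two distinct odd theta characteristics $\vartheta,\vartheta'$. Let $\pi\colon\tilde C\to C$ be the connected étale double cover defined by $\vartheta'\otimes\vartheta^{-1}$. Then
$$h^0(\pi^*\vartheta)=h^0(\vartheta)+h^0(\vartheta')\ge2,\qquad(\pi^*\vartheta)^2=K_{\tilde C}.$$
Removing the base divisor of $\pi^*\vartheta$ gives a line bundle satisfying the hypothesis of part (1).

Do this for both factors, and push the resulting Higgs bundle forward along the Galois étale cover $\tilde C_1\times\tilde C_2\to C_1\times C_2$. The pullback of the direct image is the sum of the four Galois conjugates. Each is curve semistable with $c_1=0$ and $c_2>0$. Hence the direct image is curve semistable and has nonzero discriminant. ∎

## 5. A simply connected counterexample

As in [Hu], the Higgs field will come from a quadratic form on a rank two bundle over a symmetric square. Huang uses a nonsplit extension to exclude destabilizing isotropic lines. We exclude them by a rigidity argument, which allows the example to be graded and equivariant under a finite group. We then use that group to remove the fundamental group.

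### 5.1. Two lemmas

**Lemma 4.** *Let $F$ be a nef bundle of rank two on a curve $B$, and let $q\colon S^2F\to K_B$ be nonzero. Give $F\oplus F^*$ the Higgs field $F\to F^*\otimes K_B$ defined by $q$. This Higgs bundle is semistable in each of the following cases.*

- *(i) The form $q$ has generic rank one, and its radical has degree at most $0$.*
- *(ii) The form $q$ has generic rank two, and no line subbundle $\ell\subset F$ with $2\deg\ell>\deg F$ is isotropic.*

*Proof.* Let $W$ be an invariant subbundle. Let $I\subset F$ be the saturation of its projection to $F$, and let $J\subset F$ be the annihilator of $W\cap F^*$. Then
$$q(I,J)=0,\qquad\deg W\le\deg I+\deg J-\deg F.$$
We check that the right side is at most zero.

- If $I$ or $J$ is zero, this follows from the nefness of $F$.
- If one of them equals $F$, the other lies in the radical, and so has degree at most zero.
- If they are distinct line subbundles, then $I\oplus J\to F$ is injective.
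- If they are the same line subbundle, it is isotropic. In case (i) it is the radical. In case (ii) its degree is at most $\frac12\deg F$. ∎

For an irreducible curve on a smooth projective surface $S$, with normalization $g\colon B\to S$, define the line bundle
$$\mathcal N_B^*=\ker(g^*\Omega^1_S\to K_B).$$
The following rigidity statement is standard.

**Lemma 5.** *Only countably many irreducible curves on $S$ have $\deg\mathcal N_B^*>0$.*

*Proof.* The Hilbert scheme has countably many components. By generic simultaneous normalization and Noetherian induction, the normalizations of all irreducible curves on $S$ occur in countably many smooth families $\mathcal B\to T$ with maps $h\colon\mathcal B\to S$. We may take each $T$ smooth and irreducible, with $\deg\mathcal N^*$ constant on the family.

If $h$ is not dominant, the family contributes only one curve on $S$. If $h$ is dominant, it is generically smooth. For a general fibre $B$, its differential then induces a nonzero map from the trivial normal bundle of $B$ in $\mathcal B$ to the dual of $\mathcal N_B^*$. So $\deg\mathcal N^*\le0$ on that family. ∎

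### 5.2. An equivariant system of Hodge bundles

Let $\Gamma\cong\mathfrak S_4$ be the octahedral subgroup of $\mathrm{PGL}_2(\mathbb C)$. The quotient map $t\colon\mathbb P^1\to\mathbb P^1$ has three branch values $t_2,t_3,t_4$, with ramification indices $2,3,4$. Choose the coordinate on the target so that these values lie in $\mathbb C^*$. Define
$$C=\{(u,z)\in\mathbb P^1\times\mathbb P^1:\ t(u)=z^3\}.$$
The curve $C$ is smooth because the two maps have disjoint branch loci. It is connected because it is an ample divisor. The group $\Gamma$ acts on $C$ through the coordinate $u$, and $z\colon C\to\mathbb P^1$ is the quotient map.

On the $u$-line, the invariant rational quadratic differential
$$\rho=\frac{(dt)^2}{(t-t_2)(t-t_3)^2(t-t_4)^2}$$
has orders $0,-2,-2,1$ over $t=t_2,t_3,t_4,\infty$ respectively. The map $u\colon C\to\mathbb P^1$ is étale over the first three values and has ramification index three over the last. On $C$, the form $dz$ has orders $1,2,3,-2$ over the same four values. Neither $\rho$ nor $dz$ has any other pole.

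Hence $\theta=dz\otimes u^*\rho$, as a section of $K_C\otimes u^*K_{\mathbb P^1}^2$, has orders $1,0,1,1$ over these values. The function $z$ has only simple poles, all over $t=\infty$. So for every $\lambda\in\mathbb C$,
$$\theta_\lambda=(z-\lambda)\theta$$
is a nonzero, regular, $\Gamma$-invariant section.

Let $L=T_{\mathbb P^1}\otimes\operatorname{sgn}$, that is, the tangent bundle with its linearization twisted by the sign character. Then $\theta_\lambda$ is an equivariant map $u^*L^2\to K_C$.

Put $V=H^0(L)$. On $\operatorname{Sym}^2\mathbb P^1=|L|\cong\mathbb P^2$, consider the equivariant bundle
$$Q=(V\otimes\mathcal O)/\mathcal O(-1).$$
It is globally generated of rank two, and $c_2(Q\oplus Q^*)=2c_2(Q)-c_1(Q)^2=1$.

Let $F$ be the pullback of $Q$ to $S=C\times C$. Write $u_j,z_j$ for the functions $u,z$ on the $j$-th factor. Evaluation of sections gives surjections $a_j\colon F\to u_j^*L$, and $(a_1,a_2)$ is an isomorphism where $u_1\ne u_2$. Since $\det F=u_1^*\mathcal O(1)\otimes u_2^*\mathcal O(1)$, we have
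$$\ker a_1=u_1^*\mathcal O(-1)\otimes u_2^*\mathcal O(1),\tag{2}$$
and symmetrically for $a_2$. Define
$$\psi_\lambda=a_1^2\,\mathrm{pr}_1^*\theta_\lambda+a_2^2\,\mathrm{pr}_2^*\theta_\lambda\colon\ S^2F\to\Omega^1_S.$$
This form gives a map $F\to F^*\otimes\Omega^1_S$, and hence a system of Hodge bundles $\mathcal E_\lambda$ with underlying bundle $F\oplus F^*$. Its Higgs field has square zero, so it is integrable. It is equivariant under the diagonal action of $\Gamma$ and under the exchange of the factors.

**Proposition 6.** *For all but countably many $\lambda$, the Higgs bundle $\mathcal E_\lambda$ is curve semistable.*

*Proof.* By (F1), it suffices to consider the normalizations $g\colon B\to S$ of irreducible curves. Let $q_\lambda\colon S^2g^*F\to K_B$ be the induced form. Let $\theta^{(j)}\colon g^*u_j^*L^2\to K_B$ be the pullback of $\theta$ through the $j$-th projection.

*Case 1: $B$ is a fibre of a projection.* Say $B=C\times\{x\}$. Then $q_\lambda=a_1^2\theta_\lambda$ has rank one, and its radical has negative degree by (2). Lemma 4(i) applies for every $\lambda$.

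In the remaining cases both projections are nonconstant, so $\theta^{(1)}$ and $\theta^{(2)}$ are nonzero. We use the following observation.

> $(*)$ Let $\eta_1,\eta_2$ be sections of a line bundle on $B$, not both zero. If $(z_1-\lambda)\eta_1+(z_2-\lambda)\eta_2=0$ for two values of $\lambda$, then $z_1=z_2$ on $B$.

Indeed, the two equations give $\eta_1+\eta_2=0$ and then $(z_1-z_2)\eta_1=0$.

*Case 2: $u_1=u_2$ on $B$.* There are finitely many such curves. On each of them $a_1=a_2$, and
$$q_\lambda=a_1^2\,\big((z_1-\lambda)\theta^{(1)}+(z_2-\lambda)\theta^{(2)}\big).$$
If $z_1=z_2$, then $B$ is the diagonal and the second factor is $2\theta_\lambda\ne0$. Otherwise the second factor vanishes for at most one $\lambda$, by $(*)$. When it is nonzero, $q_\lambda$ has rank one and its radical has degree zero by (2). So Lemma 4(i) applies after finitely many values of $\lambda$ are excluded.

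*Case 3: all other curves.* Now $q_\lambda$ has generic rank two for every $\lambda$. If $g^*F$ is semistable, Lemma 4(ii) applies. Otherwise let $\ell\subset g^*F$ be its unique destabilizing line subbundle. It has positive degree and does not depend on $\lambda$. By Lemma 4(ii), the following two claims complete the proof.

*Claim 1. There are only countably many $B$ for which $\ell$ is isotropic for some $\lambda$.*

Consider the restriction of $\psi_\lambda$ to $\ell$ before contraction to $K_B$:
$$\ell^2\longrightarrow g^*\Omega^1_S=g^*\mathrm{pr}_1^*K_C\oplus g^*\mathrm{pr}_2^*K_C.$$
This map is nonzero, because $a_1$ and $a_2$ do not both vanish on $\ell$. If $\ell$ is isotropic for $q_\lambda$, the image lies in $\mathcal N_B^*$. Then $\deg\mathcal N_B^*\ge2\deg\ell>0$, and Lemma 5 proves the claim.

*Claim 2. For each $B$, the line $\ell$ is isotropic for at most one $\lambda$.*

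Suppose it is isotropic for two values. Apply $(*)$ with $\eta_j=a_j^2\theta^{(j)}|_{\ell^2}$. We get $z_1=z_2$, so $B$ is the graph of some $\gamma\in\Gamma$. Here $\gamma\ne1$, since we are not in Case 2.

Choose a coordinate $w$ on $\mathbb P^1$ in which $\gamma(w)=\zeta w$. The map $B\to|L|$ factors through the map from $\mathbb P^1$ given by
$$u\longmapsto\big[\,(w^2-(1+\zeta)uw+\zeta u^2)\,\partial_w\,\big].$$
If $\zeta\ne-1$, this is a Veronese embedding, under which $Q$ pulls back to $\mathcal O(1)^{\oplus2}$. Then $g^*F$ is semistable, a contradiction.

If $\zeta=-1$, the image is the line defined by $V'=\langle\partial_w,w^2\partial_w\rangle\subset V$. The image of $V'\otimes\mathcal O$ in $g^*F$ is a line subbundle with trivial quotient, so it equals $\ell$. The vector $v=\partial_w$ satisfies $\gamma v=\pm v$. Hence $\omega=u^*(v^2)\,\theta_\lambda$ is a nonzero $\gamma$-invariant one-form on $C$, and
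$$q_\lambda(v,v)=\omega+\gamma^*\omega=2\omega\ne0.$$
So $\ell$ is not isotropic, again a contradiction. ∎

### 5.3. Removing the fundamental group

We use the following descent statement. Let a finite group act on a smooth quasi-projective variety, and suppose that every nontrivial stabilizer is generated by a reflection of order two. Then the quotient is smooth. An equivariant Higgs bundle descends to it provided the stabilizers act trivially on the fibres. Indeed, the bundle descends by Kempf's lemma [DN, Thm. 2.3]. The Higgs field descends because a one-form invariant under $s\mapsto-s$ is the pullback of a regular form under $s\mapsto s^2$.

Fix $\lambda$ as in Proposition 6. Then $\mathcal E_\lambda$ descends to a $\Gamma$-equivariant curve semistable system of Hodge bundles $\mathcal E=(F\oplus F^*,\phi)$ on $Y=\operatorname{Sym}^2C$. It has $c_1=0$. It has $c_2>0$ because $Y\to\mathbb P^2$ is finite. Recall the classical isomorphism $\pi_1(Y)\cong H_1(C,\mathbb Z)$.

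*A fixed point with trivial action on the fibre.* Let $\tau\in\Gamma$ be a transposition, with fixed points $b_1,b_2\in\mathbb P^1$. It acts by $-1$ on $T_{b_j}\mathbb P^1$, and hence trivially on $L_{b_j}$. The stabilizer of $b_j$ is a cyclic subgroup of $\mathfrak S_4$ containing $\tau$, so it equals $\langle\tau\rangle$. In particular $t(b_j)=t_2$.

Choose distinct cube roots $\epsilon_1,\epsilon_2$ of $t_2$, and put
$$y=(b_1,\epsilon_1)+(b_2,\epsilon_2)\in Y.$$
The two points lie in different $\Gamma$-orbits of $C$, so the stabilizer of $y$ is $\langle\tau\rangle$. The element $\tau$ acts by $-1$ on $T_yY$ and trivially on $F_y=L_{b_1}\oplus L_{b_2}$. In particular, $y$ is isolated among the points of $Y$ with nontrivial stabilizer.

*A smooth quotient.* Let $\Gamma$ act on $\mathbb P^{23}$ through its regular representation, and diagonally on $P=Y\times\mathbb P^{23}$. The locus in $P$ with nontrivial stabilizer has codimension at least $12$. Since $y$ is isolated, this locus is a disjoint union $A\sqcup\Sigma$ of closed sets, where $A$ is the part over the orbit $\Gamma y$.

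The set $A$ is a disjoint union of linear spaces. At each of its points the stabilizer is generated by a transposition, which acts by $-1$ on the normal space and trivially on the fibre of $F$.

Let $\tilde P$ be the blow-up of $P$ along $A$, and put
$$U=\tilde P\setminus\Sigma,\qquad M=U/\Gamma,\qquad\overline M=\tilde P/\Gamma.$$
The nontrivial stabilizers in $U$ are generated by reflections of order two along the exceptional divisors. So $M$ is smooth, and the pullback of $\mathcal E$ to $U$ descends to a system of Hodge bundles $\mathcal E_M$. Since $U\to M$ is finite, $\mathcal E_M$ is semistable on every complete curve in $M$. The variety $\overline M$ is projective, and $\overline M\setminus M$ has codimension at least $12$.

*The group $\pi_1(M)$ is finite.* We have $\pi_1(U)=\pi_1(Y)=H_1(C,\mathbb Z)$. If a finite group acting on a connected manifold is generated by elements with fixed points, then the quotient map is surjective on fundamental groups [Ar]. The transpositions generate $\Gamma$, and each has a fixed point in $U$. Hence $\pi_1(M)$ is a finitely generated abelian group. It is finite, because
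$$H^1(M,\mathbb Q)=H^1(U,\mathbb Q)^\Gamma=H^1(C,\mathbb Q)^\Gamma=H^1(\mathbb P^1,\mathbb Q)=0.$$

**Proof of Theorem C.** Let $X_0\subset\overline M$ be the intersection of $23$ general members of a very ample linear system $|H|$. It misses $\overline M\setminus M$, so it is a smooth projective surface in $M$. A general hyperplane section of a smooth connected quasi-projective variety of dimension at least three is connected and has the same fundamental group [GM, Part II, §5.1]. Hence $\pi_1(X_0)\cong\pi_1(M)$ is finite.

The restriction $\mathcal E_M|_{X_0}$ is curve semistable and has $c_1=0$. Let $\tilde H$ be the pullback of $H$ to $\tilde P$, which is ample, and let $\Phi$ be a general fibre of $\tilde P\to Y$. The projection formula gives
$$24\int_{X_0}c_2(E_M)=\Big(\int_Yc_2(F\oplus F^*)\Big)\,\big(\tilde H^{23}\cdot\Phi\big)>0.$$
The universal cover $X$ of $X_0$ is a finite étale cover. It is therefore a simply connected smooth projective surface, and the pullback of $\mathcal E_M$ to $X$ is the required system of Hodge bundles.

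Finally, let $Z$ be any smooth projective variety. A general very ample complete intersection surface in $X\times Z$ has fundamental group $\pi_1(Z)$ and surjects onto $X$. The pullback of our example to that surface is curve semistable with nonzero discriminant. ∎
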